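# A short proof of the coinductive characterisation of infinitary rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, Hansen, Hendriks, Polonsky and Silva proved that strongly convergent rewriting of arbitrary ordinal length equals $\mu R.\,\nu S.\,(\to_\varepsilon\cup\overline R)^*;\overline S$, and that it is also captured by a system of infinite proof trees. We give a simpler, self-contained proof of both statements. We solve the inner greatest fixed point explicitly: for reflexive $R$, the relation $\nu S.\,R;\overline S$ is the infinite product $R;\overline R;\overline{\overline R};\cdots$. One inclusion of the theorem then follows by concatenating reductions, and the other by cutting a reduction into shorter ones. The proof does not count root steps, project transfinite reductions onto subterms, or assign ordinal ranks to proof trees.

## 1. Introduction

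### Previous results

Infinitary rewriting is traditionally defined through strongly convergent, ordinal-indexed sequences of steps [6]. Endrullis, Hansen, Hendriks, Polonsky and Silva gave two definitions without ordinals, one by a nested fixed point and one by infinite proof trees. Their main theorem says that all three definitions agree, for every term rewriting system [1, Section 4.3 and Theorem 5.2].

The simplest proof I know is theirs, which appears in journal form in [2]. It has five ingredients.

1. A strongly convergent reduction has finitely many root steps. This is quoted from [7].
2. A transfinite reduction without root steps projects to strongly convergent reductions of the arguments, none longer than the original.
3. A corecursion based on 1 and 2 turns reductions into proof trees. A comparison of ordinal lengths verifies the condition on infinite branches.
4. Proof trees receive countable ordinal ranks. Two transfinite inductions on rank lead from proof trees to the fixed point and to reductions.
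5. Reductions that take place at increasing depths can be concatenated.

Cerda and Saurin [3] recently extended the correspondence to more general syntactic objects, in a formulation that builds ordinal ranks into the judgements. Czajka [4] proved a related equivalence for infinitary λ-calculus, under a hypothesis that implies compression to length $\omega$. Compression fails for general term rewriting systems, so it is not available here.

### What is new

We prove the theorem of [1] at full strength without ingredients 1–4. The main tool is a closed form for the greatest fixed point (Lemma 1), whose proof involves only sequences indexed by natural numbers. It identifies the nested fixed point as the least preorder with three simple closure properties (Lemma 2). The comparison with transfinite reductions then takes one induction on length and no coinduction. To my knowledge, this route to the theorem is new. The only result we quote is the Knaster–Tarski theorem.

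Several ideas have precedents. Ingredient 5 and the unrolling in one half of Lemma 1(b) come from [1]. Cutting a reduction shortly before a limit ordinal is familiar from compression proofs [4, 6]. Infinite composition is a constructor in the proof terms of Lombardi, Ríos and de Vrijer [8], and Kahrs [5] studies infinitary rewriting through closure operators. Section 5 is an instance of the standard link between $\mu\nu$ fixed points and co-Büchi conditions on branches, and is proved directly.

## 2. Definitions and statement

### Terms and reductions

Let $T$ be the set of finite and infinite terms over a signature whose symbols have finite arity. When we speak of root symbols and arguments, variables count as symbols of arity $0$.

Write $s\equiv_n t$ if $s$ and $t$ agree at all positions of depth less than $n$. Each $\equiv_n$ is an equivalence relation, and $\equiv_0$ relates all terms. A sequence converges to $t$ in the usual metric exactly when, for every $n$, its terms are eventually $\equiv_n t$.

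Fix any term rewriting system. Its rules need not be left-linear, and either side of a rule may be infinite. A *step of depth $0$*, or *root step*, is an instance $\ell\sigma\to_\varepsilon r\sigma$ of a rule. A *step of depth $d+1$* performs a step of depth $d$ in one argument of a term. We write $\to$ for steps of any depth.

Consider terms $(t_\beta)_{\beta\le\alpha}$, where $\alpha$ is an ordinal, with a given step $t_\beta\to t_{\beta+1}$ for each $\beta<\alpha$. Call a segment $[\beta,\gamma]$ of this sequence **$n$-deep** if all its steps have depth at least $n$ and all its terms, including the endpoints, are $\equiv_n$-equivalent. The sequence is a **reduction** of length $\alpha$ if it satisfies:

> **(SC)** For every limit ordinal $\lambda\le\alpha$ and every $n$, there is $\beta<\lambda$ such that $[\beta,\lambda]$ is $n$-deep.

This is the usual definition of strong convergence: at each limit $\lambda$, the terms tend to $t_\lambda$ and the depths tend to infinity. Define
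$$O=\{(s,t): \text{there is a reduction from } s \text{ to } t\}.$$

Subsegments of $n$-deep segments are $n$-deep, so (SC) at $\lambda$ can be checked within any segment $[\beta,\lambda]$ with $\beta<\lambda$. Hence segments and finite concatenations of reductions are reductions.

### The fixed point

All relations are on $T$. We write $R;S$ for "first $R$, then $S$", and $R^*$ for the reflexive-transitive closure. The *lifting* of $R$, written $\overline R$ in [1], is
$$LR=\{(f(s_1,\dots,s_m),\,f(t_1,\dots,t_m)) : s_i\mathrel R t_i\text{ for all }i\}\ \cup\ \mathrm{Id}.$$

Let $B$ be either $\to_\varepsilon$ or $\to$. The formal definitions in [1] use the former and its abstract uses the latter. We treat both at once. Put
$$A(R)=(B\cup LR)^*,\qquad F(R)=\nu S.\ A(R);LS,\qquad I=\mu R.\ F(R).$$
All the operators involved are monotone. By Knaster–Tarski, $F(R)$ is the greatest $S$ with $S\subseteq A(R);LS$, and $I$ is the least $R$ with $F(R)\subseteq R$. For these extremal relations the inclusions are equalities.

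### Proof trees

There are three kinds of judgement: *main* judgements $s\Rightarrow t$, *unmarked* judgements $s\rightharpoondown t$, and *marked* judgements $s\rightharpoondown^{<}t$. A proof tree is a possibly infinite tree built with the following rules.

- **split.** Infer $s\Rightarrow t$ from a finite sequence of consecutive links leading from $s$ to $t$. The last link is an unmarked judgement. Every other link is a marked judgement or a $B$-step. The $B$-steps are leaves.
- **lift.** Infer $f(s_1,\dots,s_m)\rightharpoondown f(t_1,\dots,t_m)$, or its marked version, from $s_1\Rightarrow t_1,\dots,s_m\Rightarrow t_m$.
- **id.** Infer $s\rightharpoondown s$, or its marked version, from no premises.

A proof tree is *valid* if no branch contains infinitely many marked judgements. Let $D$ be the set of pairs $(s,t)$ such that $s\Rightarrow t$ has a valid proof tree.

**Theorem** (Endrullis, Hansen, Hendriks, Polonsky and Silva). *For every term rewriting system, $O=I=D$.*

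## 3. Solving the greatest fixed point

We use three immediate properties of lifting.

- **(L1)** $L(R;S)\subseteq LR;LS$. For a pair outside $\mathrm{Id}$, choose an intermediate term in each argument.
- **(L2)** $L^kR\subseteq{\equiv_k}$, by induction on $k$.
- **(L3)** If $R$ is reflexive, then $LR$ relates two terms exactly when they have the same root symbol and $R$ relates their corresponding arguments. In particular, $L$ maps preorders to preorders.

An **$R$-chain from $s$ to $t$** is a sequence of terms $(s_k)_{k\in\mathbb N}$ such that
$$s_0=s,\qquad (s_k,s_{k+1})\in L^kR\ \text{ for all }k,\qquad \lim_k s_k=t.$$
Let $\Pi R$ relate $s$ to $t$ when such a chain exists. Thus $\Pi R$ is the infinite product $R;LR;L^2R;\cdots$, and $\Pi$ is monotone. For example, if $a\mathrel R c(a)$, then $a,\,c(a),\,c(c(a)),\dots$ is an $R$-chain from $a$ to $c^\omega$.

**Lemma 1.** *For every reflexive relation $R$:*

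*(a)* $\ \Pi LR\subseteq L\Pi R$;

*(b)* $\ (\nu S.\ R;LS)=\Pi R$.

*Proof.* (a) Take an $LR$-chain from $s$ to $t$. By (L3), all its terms have the same root symbol, and hence so does their limit $t$. Again by (L3), their $i$-th arguments form an $R$-chain from the $i$-th argument of $s$ to that of $t$. So $(s,t)\in L\Pi R$.

(b) Deleting the first term of an $R$-chain leaves an $LR$-chain. With (a), this gives
$$\Pi R\ \subseteq\ R;\Pi LR\ \subseteq\ R;L\Pi R.$$
It remains to show that every $S$ with $S\subseteq R;LS$ is contained in $\Pi R$. By (L1),
$$L^kS\subseteq L^kR\,;L^{k+1}S\qquad\text{for all }k.$$
Given $(s_0,t)\in S$, we can therefore choose $s_1,s_2,\dots$ in turn, with $(s_k,s_{k+1})\in L^kR$ and $(s_{k+1},t)\in L^{k+1}S$. By (L2) we have $s_k\equiv_k t$, so this is an $R$-chain from $s_0$ to $t$. ∎

Call a relation $P$ **closed** if it is a preorder and contains $B$, $LP$ and $\Pi P$.

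**Lemma 2.** *$I$ is the least closed relation.*

*Proof.* Lemma 1(b) gives $F(R)=\Pi A(R)$ for every $R$. Unfolding the two fixed points gives
$$I=F(I)=A(I);LI=A(I),$$
where the last equality holds because $\mathrm{Id}\subseteq LI\subseteq A(I)$ and $A(I)$ is transitive. So $I$ is a preorder containing $B$ and $LI$. Moreover $\Pi I=\Pi A(I)=F(I)=I$. Thus $I$ is closed.

If $P$ is closed, then $A(P)\subseteq P$, so $F(P)=\Pi A(P)\subseteq\Pi P\subseteq P$. Hence $I\subseteq P$. ∎

## 4. The fixed point equals strongly convergent rewriting

### Concatenating: $I\subseteq O$

By Lemma 2, it suffices to show that $O$ is closed. It is a preorder containing $B$.

Performing a reduction inside one argument of a term turns each $n$-deep segment into an $(n+1)$-deep one, and in particular preserves (SC). So $n$-deep reductions of the finitely many arguments of a term, performed one after another, form an $(n+1)$-deep reduction of that term. By induction on $k$, every pair in $L^kO$ is therefore joined by a $k$-deep reduction. In particular, $LO\subseteq O$.

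To prove $\Pi O\subseteq O$, take an $O$-chain $(s_k)$ from $s$ to $t$. Choose a $k$-deep reduction $\rho_k$ from $s_k$ to $s_{k+1}$ for each $k$. If only finitely many $\rho_k$ are nonempty, then $s_k=t$ for large $k$, and transitivity suffices.

Otherwise, lay the $\rho_k$ end to end on ordinal intervals $[\beta_k,\beta_{k+1}]$, with $\beta_0=0$, and put $t$ at the limit ordinal $\alpha=\sup_k\beta_k$. We check (SC).

- A limit $\lambda<\alpha$ satisfies $\beta_k<\lambda\le\beta_{k+1}$ for some $k$, so (SC) at $\lambda$ is inherited from $\rho_k$.
- At $\alpha$, the segment $[\beta_n,\alpha]$ is $n$-deep for every $n$. Indeed, the $\rho_k$ with $k\ge n$ are $n$-deep, consecutive ones share an endpoint, and $s_k\equiv_n t$ for large $k$.

Hence $(s,t)\in O$. ∎

### Cutting: $O\subseteq I$

Put $I_n=L^nI$. Since $I$ is closed, these relations have three properties.

1. $I_n$ is a preorder, by (L3).
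2. $I_n$ contains every step of depth $d\ge n$. Such a step lies in $I_d$, by induction on $d$ using (L3), and $I_d\subseteq I_n$ because $LI\subseteq I$.
3. $\Pi I_n\subseteq I_n$, because $n$ applications of Lemma 1(a) give $\Pi L^nI\subseteq L^n\Pi I\subseteq L^nI$.

We prove the following by induction on $\alpha$, for all $n$ simultaneously:

> If $(t_\beta)_{\beta\le\alpha}$ is an $n$-deep reduction, then $(t_0,t_\alpha)\in I_n$.

The zero and successor cases follow from properties 1 and 2.

Let $\alpha$ be a limit. By (SC), choose $0=\beta_0\le\beta_1\le\beta_2\le\cdots$, all below $\alpha$, such that $[\beta_k,\alpha]$ is $(n+k)$-deep. The segment $[\beta_k,\beta_{k+1}]$ is then an $(n+k)$-deep reduction of length at most $\beta_{k+1}<\alpha$. The induction hypothesis gives
$$(t_{\beta_k},t_{\beta_{k+1}})\in I_{n+k}=L^kI_n.$$
Also $t_{\beta_k}\equiv_{n+k}t_\alpha$. So $(t_{\beta_k})_k$ is an $I_n$-chain from $t_0$ to $t_\alpha$, and property 3 gives $(t_0,t_\alpha)\in I_n$.

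Every reduction is $0$-deep, so $O\subseteq I_0=I$. ∎

## 5. The fixed point equals derivability

This section uses only the definitions of $I$ and $D$.

### $I\subseteq D$

It suffices to show $F(D)\subseteq D$. Put $S=F(D)$, so that $S=(B\cup LD)^*;LS$.

Given a pair in $S$, take a sequence of links witnessing this equation and apply **split**. The marked links lie in $LD$, so they have valid proof trees, which we attach. The last link lies in $LS$, so it follows by **id**, or by **lift** from pairs in $S$. Continue in the same way at those pairs.

A branch of the resulting tree either meets no marked judgement or enters one of the attached valid trees at its first one. So the tree is valid. ∎

### $D\subseteq I$

In a proof tree, call a node *bad* if it is a main judgement $s\Rightarrow t$ with $(s,t)\notin I$. We claim that from every bad node, some ascending path passes through a marked judgement and reaches another bad node.

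Suppose this fails at a bad node $v$. Let $S$ be the set of pairs occurring as main judgements in the subtree rooted at $v$. Every marked judgement in that subtree has its pair in $LI$, since none of its premises is bad. Every unmarked judgement there has its pair in $LS$. Each main judgement is inferred by **split**, so $S\subseteq A(I);LS$. Hence $S\subseteq F(I)=I$, which contradicts the badness of $v$. This proves the claim.

If the root of a proof tree is bad, repeated use of the claim produces a branch with infinitely many marked judgements. So the root of a valid tree is not bad, and $D\subseteq I$. ∎

This completes the proof of the Theorem.

## 6. Comparison with the earlier proof

| Task | Proof in [1] | This proof |
|---|---|---|
| Decompose a reduction | At its root steps, using a quoted finiteness theorem | At cut points supplied by the definition (SC) |
| Pass to subterms | Project transfinite reductions, preserving strong convergence and bounding lengths | Take the $i$-th argument of each term of an ordinary sequence |
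| Capture every reduction | Corecursive translation into proof trees, then a check of the branch condition | One induction on length |
| Obtain a reduction | Induction on ordinal rank, unrolling and concatenation | Unrolling and concatenation |
| Pass from proof trees to the fixed point | Ordinal labelling, then induction on rank with a coinduction inside | One coinduction and the branch condition |
| Pass from the fixed point to proof trees | Direct construction | The same construction |

The main saving comes from where reductions are cut. The part of a reduction after its last root step may be as long as the whole reduction. Induction on length does not apply to that part, so the earlier proof must carry it corecursively into the subterms. We instead use infinitely many segments that each end strictly before the limit. Every one of them is shorter than the whole, so induction applies to all of them, and Lemma 1 puts them back together.

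The proof also yields an induction principle that mentions neither ordinals nor greatest fixed points. By Lemma 2 and the Theorem, *strongly convergent rewriting is the least preorder that contains the root steps and is closed under $L$ and $\Pi$.*

## References

[1] J. Endrullis, H. H. Hansen, D. Hendriks, A. Polonsky and A. Silva. A coinductive framework for infinitary rewriting and equational reasoning. *RTA 2015*, LIPIcs 36. Extended version: arXiv:1505.01128. Preliminary version: arXiv:1306.6224.

[2] J. Endrullis, H. H. Hansen, D. Hendriks, A. Polonsky and A. Silva. Coinductive foundations of infinitary rewriting and infinitary equational logic. *Logical Methods in Computer Science* 14(1:3), 2018.

[3] R. Cerda and A. Saurin. Compression for coinductive rewriting and the cut-elimination of non-wellfounded proofs. *MFCS 2026*, LIPIcs 386. Extended version: arXiv:2510.08420.

[4] Ł. Czajka. A new coinductive confluence proof for infinitary lambda calculus. *Logical Methods in Computer Science* 16(1:31), 2020. See also arXiv:1501.04354.

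[5] S. Kahrs. Infinitary rewriting: closure operators, equivalences and models. *Acta Informatica* 50(2):123–156, 2013.

[6] J. R. Kennaway, J. W. Klop, M. R. Sleep and F.-J. de Vries. Transfinite reductions in orthogonal term rewriting systems. *Information and Computation* 119(1):18–38, 1995.

[7] J. W. Klop and R. C. de Vrijer. Infinitary normalization. In *We Will Show Them: Essays in Honour of Dov Gabbay*, vol. 2, pp. 169–192. College Publications, 2005.

[8] C. Lombardi, A. Ríos and R. C. de Vrijer. Proof terms for infinitary rewriting. *RTA-TLCA 2014*, LNCS 8560, pp. 303–318. See also arXiv:1402.2245.
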